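\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\CC{\mathcal C}
\def\CU{\mathcal U}
\def\NS{\operatorname{NS}}
\def\Pic{\operatorname{Pic}}
\def\Km{\operatorname{Km}}

\title{Skew rational curves on polarized $K3$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$-surface, Kummer surface, skew curves, Arf invariant, Pell equation}
\subjclass[2020]{Primary: 14J28; Secondary: 14N25}

\begin{document}

\begin{abstract}
We show that the maximal number of pairwise disjoint smooth rational curves of degree~$d$ on a smooth $K3$-surface of degree~$2n$ is $16$ if $n$ is even, $15$ if $n$ is odd and $d$ is even, and $12$ if both are odd. More generally, we find all sequences of degrees that disjoint smooth rational curves can have. Both results hold in every characteristic other than~$2$. Over~$\C$, we also list the families of surfaces with sixteen disjoint curves of the same degree; the list depends on a Pell equation.
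\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Smooth quartic surfaces with sixteen skew lines were found by Traynard~\cite{Traynard} in 1907 and rediscovered by Naruki~\cite{Naruki} and Barth--Nieto~\cite{BN}. The number sixteen cannot be increased: by Nikulin~\cite{Nikulin}, a complex $K3$-surface carries at most sixteen pairwise disjoint smooth rational curves, and a surface with sixteen such curves is Kummer. Nikulin's theorem does not involve the polarization, and one is led to ask how many disjoint curves \emph{of a given degree} fit on a surface \emph{of a given degree}. Denote by $M_{2n}(d)$ the maximal number of pairwise disjoint smooth rational curves of degree~$d$ on a smooth $K3$-surface $X\subset\PP^{n+1}$ of degree~$2n$.

For complex quartics, the problem was solved by Barth--Bauer~\cite{BB} for conics and by Bauer~\cite{Bauer} in general: one has $M_4(d)=16$ for all~$d$. In higher degrees, the known results mainly concern lines and conics. There are octics with sixteen skew lines (see Degtyarev--Rams~\cite{DR:octics}) and with sixteen skew conics (see Degtyarev~\cite{D:octics}), and further models of Kummer surfaces are found in Garbagnati--Sarti~\cite{GS}. On the other hand, sixteen skew conics force $n$ to be even, see~\cite{D:quartics}, and Degtyarev and Rams~\cite[Theorem~2.22]{DR:sextics} have recently shown that the maximal number of skew lines on a sextic is only~$12$. The analogous problem for nodes, which can be regarded as curves of degree~$0$, is solved in~\cite{GS} (see also~\cite{Catanese}): the maximum is $16$ for $n$ even and $15$ for $n$ odd. For curves that are allowed to meet and $n\gg d$, see~\cite{DR:Miyaoka,RS}.

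In this paper we determine $M_{2n}(d)$ for all $n$ and~$d$.

\begin{convention}
The ground field~$\Bbbk$ is algebraically closed, $\operatorname{char}\Bbbk\ne2$, and $n\ge2$. We make no claims about double planes or about characteristic~$2$, where even Nikulin's bound fails, see~\cite{Shimada}.
\end{convention}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
For all $n\ge2$ and $d\ge1$, one has
\[
M_{2n}(d)=\begin{cases}
16,&\text{if $n$ is even},\\
15,&\text{if $n$ is odd and $d$ is even},\\
12,&\text{if $n$ and $d$ are odd}.
\end{cases}
\]
\end{theorem}

In fact, the degrees need not be equal, and some of them may vanish. We call a sequence $(d_1,\ldots,d_k)$ of non-negative integers \emph{$n$-realizable} if there are a $K3$-surface~$X$, pairwise disjoint smooth rational curves $e_1,\ldots,e_k\subset X$, and a base point free class $h\in\NS(X)$ such that
\begin{itemize}
\item $h^2=2n$ and $h\cdot e_i=d_i$ for all~$i$, and
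\item the map $X\to\PP^{n+1}$ given by~$h$ contracts the curves~$e_i$ with $d_i=0$ to nodes and is an embedding elsewhere.
\end{itemize}
If all $d_i$ are positive, the last condition says that $h$ is very ample.

\begin{theorem}[see \S\ref{proof.necessity} and \S\ref{proof.sufficiency}]\label{th.degrees}
Let $m$ be the number of odd terms in a sequence $(d_1,\ldots,d_k)$. The sequence is $n$-realizable if and only if
\begin{enumerate}
\item\label{i.table} $k\le16$ and the pair $(k,m)$ is not listed in Table~\ref{tab.forbidden},
\item\label{i.odd} if $m=k\ge13$, then $n$ is even, and
\item\label{i.even} if $k=16$ and $m=0$, then $n\equiv\frac12(d_1+\ldots+d_{16})\bmod2$.
\end{enumerate}
If these conditions hold, the sequence is realized on a Kummer surface.
\end{theorem}

\begin{table}[ht]
\caption{Forbidden numbers of curves of odd degree}\label{tab.forbidden}
\begin{tabular}{cl}
\hline
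$k$&$m$\\
\hline
$14$&$1$, $13$\\
$15$&$1$, $2$, $13$, $14$\\
$16$&$2$, $14$, and all odd values\\
\hline
\end{tabular}
\end{table}

Thus, any twelve degrees are realizable, and there are no sporadic exceptions for small $n$ or~$d_i$. Condition~\eqref{i.odd}, which is responsible for the drop from $16$ to~$12$ in Theorem~\ref{th.main}, has a simple meaning: given thirteen skew curves of odd degree, the residue $n\bmod2$ equals the Arf invariant of the $K3$-lattice, which is zero.

Next, we classify the complex surfaces attaining Nikulin's bound.

\begin{theorem}[see \S\ref{proof.families}]\label{th.families}
Let $\Bbbk=\C$, let $n$ be even, and let $d\ge1$. Consider the pairs $(X,\Omega)$, where $X\subset\PP^{n+1}$ is a smooth $K3$-surface of degree~$2n$ and $\Omega$ is an unordered set of sixteen pairwise disjoint smooth rational curves of degree~$d$ on~$X$. The deformation families of such pairs are in a bijection with the factorizations
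\[
\tfrac12n+2d^2=Ds^2,\qquad D,s\in\Z_{>0},
\]
for which the equation $x^2-2Dy^2=1$ has no integral solution with $0<nDy^2\le2d^2$. The family corresponding to $(D,s)$ is irreducible, has three moduli, and consists of Kummer surfaces of $(1,D)$-polarized abelian surfaces.
\end{theorem}

The factorization with $s=1$ always satisfies this condition. For quartics, a second family appears for the first time when $d=7$, see Example~\ref{ex.quartics}. Finally, nothing is lost over the reals.

\begin{addendum}[see \S\ref{proof.real}]\label{add.real}
If $\Bbbk=\C$, every $n$-realizable sequence has a realization in which the surface, the map to~$\PP^{n+1}$, and each curve~$e_i$ are defined over~$\R$.
\end{addendum}

\subsection{Contents of the paper}
The necessity in Theorem~\ref{th.degrees} is proved in \S\ref{S.restrictions} by a computation modulo~$2$. In \S\ref{S.Kummer}, we describe the divisors on a Kummer surface and prepare a test for very ampleness. As in~\cite{BB,Bauer,GS}, the test is Saint-Donat's criterion applied to a Kummer surface of Picard rank~$17$; the identity~\eqref{eq.identity} lets us treat all degrees at once. The proofs are completed in \S\ref{S.proofs}.

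\section{The restrictions}\label{S.restrictions}

Throughout this section, $X$ is a $K3$-surface, $\Omega=\{e_1,\ldots,e_k\}$ is a set of pairwise disjoint smooth rational curves on~$X$, and $h\in\NS(X)$ is any class with $h^2=2n$ and $h\cdot e_i=d_i$. No positivity is required of~$h$.

\subsection{Preliminaries}\label{s.prelim}
Since $X$ lifts to characteristic zero (Deligne~\cite{Deligne}), the lattice $H^2(X,\Z_2(1))$ is isomorphic to $(2\mathbf E_8\oplus3\mathbf U)\otimes\Z_2$. Hence, $H:=H^2(X,\mu_2)$ is an $\F_2$-vector space of dimension~$22$ equipped with a nondegenerate quadratic form
\[
q(v):=\tfrac12v^2\bmod2,\qquad q(v+w)=q(v)+q(w)+v\cdot w.
\]
The Arf invariant of~$q$ is zero: each copy of~$\mathbf U$ reduces to a hyperbolic plane, and the two copies of~$\mathbf E_8$ contribute equally. By the Kummer sequence, $\NS(X)/2\NS(X)$ embeds into~$H$.

Let $E\subset H$ be the span of $e_1,\ldots,e_k$. Then $E\subset E^\perp$. Hence, $\dim E\le11$ and the restriction $q|_E$ is linear; it takes value~$1$ on each~$e_i$.

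We identify subsets of~$\Omega$ with elements of~$\F_2^\Omega$, called \emph{words}; the \emph{weight} of a word is the size of the subset. The \emph{code} of~$\Omega$ is the kernel~$\CC$ of the natural map $\F_2^\Omega\to E$. Thus,
\begin{equation}\label{eq.dim}
\dim\CC=k-\dim E\ge k-11.
\end{equation}

\subsection{The code}\label{s.code}
The next two lemmas are well known over~$\C$, see Nikulin~\cite{Nikulin}, Beauville~\cite{Beauville}, and Peters~\cite{Peters}. We include proofs that are valid over~$\Bbbk$.

\begin{lemma}\label{lem.weights}
Each nonzero word of~$\CC$ has weight $8$ or~$16$.
\end{lemma}

\begin{proof}
Let the sum of $w>0$ curves of~$\Omega$ be equal to $2M$, $M\in\Pic X$. Take the double cover ramified at these curves and contract the $w$ exceptional curves lying over them. The result is a surface~$Y$ with trivial canonical bundle and
\[
\chi(\mathcal O_Y)=\chi(\mathcal O_X)+\chi(\mathcal O_X(-M))=4-\tfrac14w.
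\]
By the classification of surfaces~\cite{BM}, $\chi(\mathcal O_Y)\in\{0,1,2\}$. The value~$1$ corresponds to Enriques surfaces, whose canonical bundle is nontrivial in characteristic other than~$2$.
\end{proof}

\begin{lemma}\label{lem.code}
One has $k\le16$. If $k\ge13$, then $\dim\CC=k-11$ and $E=E^\perp$. If $k=16$, then $\Omega\in\CC$.
\end{lemma}

\begin{proof}
Let $c:=\dim\CC$, and assume first that $c\ge1$ and all nonzero words have weight~$8$. A coordinate that does not vanish on~$\CC$ equals~$1$ on exactly half of the words. Summing up the weights, we see that the number of such coordinates is
\[
8(2^c-1)/2^{c-1}=16-2^{4-c}.
\]
It follows that $c\le4$, that $c=3$ implies $k\ge14$, and that $c=4$ implies $k\ge15$. Together with~\eqref{eq.dim} and Lemma~\ref{lem.weights}, this gives us $c=k-11$ for $k=13,14,15$.

If $k=16$, then $c\ge5$ by~\eqref{eq.dim}; hence, $\CC$ has a word of weight~$16$. The words not containing~$e_{16}$ form the code of the other fifteen curves, so that $c\le5$. If $k\ge17$, then every $16$-element subset of~$\Omega$ belongs to~$\CC$, and the sum of two such subsets can have weight~$2$, which is a contradiction. Finally, $c=k-11$ means that $\dim E=11$, that is, $E=E^\perp$.
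\end{proof}

\subsection{The parity of~$n$}\label{s.Arf}
The equality $E=E^\perp$ yields the two congruences in Theorem~\ref{th.degrees}.

\begin{lemma}\label{lem.odd}
If $k\ge13$ and all $d_i$ are odd, then $n$ is even.
\end{lemma}

\begin{proof}
The kernel~$E_0$ of the linear function $q|_E$ has dimension~$10$, and $q$ vanishes on~$E_0$. Therefore, $q$ descends to the plane $E_0^\perp/E_0$, and the Arf invariant of this plane equals that of~$H$, which is zero.

The linear functions $q$ and $v\mapsto h\cdot v$ coincide on~$E$, as they do on each~$e_i$. Hence, $h\in E_0^\perp$. Since also $e_1\in E_0^\perp$ and $h\cdot e_1$ is odd, the pair $e_1,h$ is a symplectic basis of $E_0^\perp/E_0$. The Arf invariant computed in this basis is $q(e_1)q(h)=n\bmod2$.
\end{proof}

\begin{lemma}\label{lem.even}
If $k=16$ and all $d_i$ are even, then $n\equiv\frac12\sum d_i\bmod2$.
\end{lemma}

\begin{proof}
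By Lemma~\ref{lem.code}, the class $o:=\frac12\sum e_i$ lies in $\NS(X)$. As $o\cdot e_i=-1$, we have $q(v)=o\cdot v$ for all $v\in E$. The image of~$h$ lies in $E^\perp=E$; hence, $n\equiv o\cdot h\bmod2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.degrees}: necessity}\label{proof.necessity}
In view of Lemmas~\ref{lem.code}--\ref{lem.even}, it remains to explain Table~\ref{tab.forbidden}. The set of curves of odd degree meets each word of~$\CC$ in an even number of elements. Since all weights are even, so does its complement.

Let $k\ge14$. Each curve belongs to a word of~$\CC$, as otherwise the other $k-1$ curves would have a code of dimension $k-11$, contrary to Lemma~\ref{lem.code}. Hence, $m\ne1,k-1$.

Let $k\ge15$. For any two curves, there is a word containing exactly one of them, as otherwise the other $k-2$ curves would have a code of dimension at least $k-12$, contrary to the same lemma. Hence, $m\ne2,k-2$.

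Finally, if $k=16$, then $\Omega\in\CC$ and $m$ is even.
\qed

\section{Polarized Kummer surfaces}\label{S.Kummer}

In this section, we describe the surfaces used in the constructions (see \S\ref{s.NS} and \S\ref{s.rank.one}) and the positivity test (see \S\ref{s.positivity}). The combinatorial lemma in \S\ref{s.distance} is needed only when all degrees are even.

\subsection{The N\'eron--Severi lattice}\label{s.NS}
Let $A$ be an abelian surface, $\sigma\colon\tilde A\to A$ the blow-up of $A[2]$, and $\pi\colon\tilde A\to X:=\Km(A)$ the quotient by~$-1$. The sixteen exceptional curves $\tilde e_i\subset\tilde A$ map to disjoint smooth rational curves $e_i\subset X$. We identify the set~$\Omega$ of these curves with $A[2]\cong\F_2^4$, and subsets of~$\Omega$ with functions $\F_2^4\to\F_2$. Let $\mathcal A$ be the space of affine functions and $\mathcal Q\supset\mathcal A$ that of polynomial functions of degree at most~$2$. A nonzero coset in $\mathcal Q/\mathcal A$ is determined by an alternating form of rank $2$ or~$4$, and its $32$ words are as follows:
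\begin{itemize}
\item in rank~$2$, four parallel planes, their four complements, and $24$ words of weight~$8$;
\item in rank~$4$, sixteen words of weight~$6$ and their sixteen complements.
\end{itemize}

For $\mu\in\NS(A)$, let $t_\mu:=\pi_*\sigma^*\mu$. Then $t_\mu^2=2\mu^2$ and $t_\mu\cdot e_i=0$. The following description is classical; for $\Bbbk=\C$, see also~\cite{GS,Nikulin}.

\begin{lemma}\label{lem.NS}
There is a homomorphism $\CU\colon\NS(A)\to\mathcal Q/\mathcal A$ with kernel $2\NS(A)$ such that $\NS(X)$ consists of the classes
\[
\tfrac12t_\mu-\tfrac12\sum b_ie_i,\qquad\mu\in\NS(A),\quad b\in\Z^{16},\quad(b\bmod2)\in\CU(\mu).
\]
If $\lambda\in\NS(A)$ is primitive and $\lambda^2=2D$, then $\CU(\lambda)$ has rank~$2$ for $D$ even and rank~$4$ for $D$ odd.
\end{lemma}

\begin{proof}
A symmetric line bundle~$L$ on~$A$ has two linearizations with respect to~$-1$, which differ by sign. Each of them acts on the fibers over $A[2]$ by signs $(-1)^u$, where $u$ is a function $A[2]\to\F_2$. By Mumford~\cite[\S2]{Mumford:eq}, $u$ is quadratic, its alternating form is the Weil pairing defined by~$L$ on $A[2]$, and tensoring~$L$ with the elements of $\Pic^0(A)[2]$ adds to~$u$ all linear functions. Thus, the linearized bundles in a class~$\mu$ give us a full coset $\CU(\mu)$, which is additive in~$\mu$. This coset is zero if and only if $A[2]$ lies in the kernel $K(\mu)$ of the homomorphism $A\to\hat A$ defined by~$\mu$. This is equivalent to $\mu\in2\NS(A)$, see~\cite[\S23]{Mumford:AV}.

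Line bundles on~$X$ correspond to the linearized bundles $\sigma^*L(-\sum b_i\tilde e_i)$ on~$\tilde A$ with the trivial action along each~$\tilde e_i$. The involution acts by~$-1$ on the conormal bundle of~$\tilde e_i$, so that the condition reads $b\equiv u\bmod2$. Applying~$\frac12\pi_*$, we arrive at the classes in the statement.

If $\lambda$ is primitive, then $\CU(\lambda)\ne0$. A word of weight~$w$ in this coset gives rise to a class of square $D-\frac12w$. This square is even; hence, $w\equiv2D\bmod4$, which determines the rank.
\end{proof}

\subsection{Abelian surfaces of Picard rank one}\label{s.rank.one}
We need polarizations of all degrees, including those divisible by the characteristic.

\begin{lemma}\label{lem.abelian}
For each $D\ge1$, there is an abelian surface~$A$ over an algebraically closed extension of~$\Bbbk$ such that $\NS(A)=\Z\lambda$, where $\lambda$ is ample and $\lambda^2=2D$.
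\end{lemma}

\begin{proof}
Let $(J,\theta)$ be the Jacobian of the geometric generic curve of genus~$2$. It has Picard rank one (Mori~\cite{Mori}), and it is ordinary if $p:=\operatorname{char}\Bbbk>0$. Choose a point of order~$D$ in~$J$, let $G\cong\Z/D$ be the subgroup that it generates, and let $f\colon A\to\hat J=J$ be the isogeny dual to $J\to J/G$. Then $A$ has Picard rank one and $\lambda:=f^*\theta$ is an ample class of square~$2D$.

The group scheme $K(\lambda)$ is an extension of $\Z/D$ by~$\mu_D$. Hence, its group of points is generated by two elements and, if $p>0$, has a cyclic $p$-primary part. It follows that $K(\lambda)$ does not contain $A[l]$ for any prime~$l$; that is, $\lambda$ is primitive.
\end{proof}

\subsection{Positivity}\label{s.positivity}
We use the following theorem of Saint-Donat~\cite{SD}; see also~\cite[Chapter~2]{Huybrechts}.

\begin{theorem}\label{th.SD}
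Let $h$ be a nef class on a $K3$-surface~$X$, $h^2\ge4$. Assume that
\begin{itemize}
\item there is no irreducible curve $r\subset X$ with $r^2=0$ and $r\cdot h\in\{1,2\}$, and
\item there is no class $r\in\NS(X)$ with $r^2=2$ and $h=2r$.
\end{itemize}
Then $h$ is base point free. The map given by~$h$ contracts the $(-2)$-curves orthogonal to~$h$ to rational double points and is an embedding elsewhere.
\end{theorem}

Let $X=\Km(A)$, where $\NS(A)=\Z\lambda$ with $\lambda$ ample and $\lambda^2=2D$. Abbreviate $t:=t_\lambda$, so that $t^2=4D$, and fix a class
\begin{equation}\label{eq.h}
h=\tfrac12\kappa t-\tfrac12\sum d_ie_i\in\NS(X),\qquad\kappa>0,\quad d_i\ge0,
\end{equation}
of square $\kappa^2D-\frac12\sum d_i^2=2n$. Note that $h\cdot e_i=d_i$. Any class $r\in\NS(X)$ can be expanded in two ways:
\begin{equation}\label{eq.r}
r=\tfrac12jt-\tfrac12\sum b_ie_i=ah-\sum c_ie_i,\qquad
a=\frac j\kappa,\quad c_i=\frac{b_i-ad_i}2,
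\end{equation}
where $j,b_i\in\Z$ and $(b\bmod2)\in\CU(j\lambda)$. The second expansion gives us
\[
r\cdot h=2na-\sum c_id_i,\qquad r^2=2na^2-2a\sum c_id_i-2\sum c_i^2.
\]
Eliminating $\sum c_id_i$, we obtain
\begin{equation}\label{eq.identity}
a\,(r\cdot h)=Q(r)+\tfrac12r^2,\qquad\text{where}\quad Q(r):=na^2+\sum c_i^2.
\end{equation}
If $r$ is an irreducible curve not in~$\Omega$, then $r^2\ge-2$ and, since $\lambda$ is ample, $r\cdot t>0$; the latter means that $a>0$.

\begin{lemma}\label{lem.test}
Assume that either $\kappa=1$, or $\kappa=2$ and $\sum c_i^2>\frac12$ for each class~\eqref{eq.r} with $j=1$. Then $(X,\Omega,h)$ realizes the sequence $(d_1,\ldots,d_{16})$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq.Q}
Q(r)>\max\{1,2a\}\quad\text{for each class $r\ne h$ with $a>0$}.
\end{equation}
If $a\ge1$, then $Q(r)\ge2a^2\ge2a>1$, and the equality $Q(r)=2a$ would imply that $a=1$ and all $c_i=0$, that is, $r=h$. The only other possibility is $\kappa=2$ and $a=\frac12$; then $Q(r)>\frac14n+\frac12\ge1$ by the assumption.

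By~\eqref{eq.identity} and~\eqref{eq.Q}, we have $r\cdot h>0$ for each irreducible curve $r\notin\Omega$, and $r\cdot h>2$ if, in addition, $r^2=0$. If $h=2r$ and $r^2=2$, then $n=4$ and $Q(r)=1$, contrary to~\eqref{eq.Q}. Thus, $h$ is nef, the only curves orthogonal to~$h$ are the~$e_i$ with $d_i=0$, and Theorem~\ref{th.SD} applies.
\end{proof}

\subsection{Subsets far from a coset}\label{s.distance}
The \emph{distance} between two subsets of~$\Omega$ is the size of their symmetric difference.

\begin{lemma}\label{lem.distance}
Let $\CU\in\mathcal Q/\mathcal A$ be a nonzero coset and $0\le\alpha\le16$. Then there is an $\alpha$-element subset of~$\Omega$ at a distance at least~$3$ from every word of~$\CU$.
\end{lemma}

\begin{proof}
As $\CU$ is closed under taking complements, we can assume that $\alpha\le8$.

Let $\alpha\ge5$. Given a word of weight $w\ge4$, the number of $\alpha$-element subsets within distance~$2$ of this word is
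\begin{itemize}
\item $\binom{16-w}2\le66$ if $w=\alpha-2$,
\item $1+\alpha(16-\alpha)\le65$ if $w=\alpha$,
\item $\binom w2\le45$ if $w=\alpha+2$,
\end{itemize}
and it is at most $16$ otherwise. It remains to note that $32\cdot66<\binom{16}5\le\binom{16}\alpha$.

Let $\alpha\le4$. If $\CU$ has rank~$2$, take $\alpha$ points no two of which lie in the same plane of~$\CU$. If $\CU$ has rank~$4$, any subset will do for $\alpha\le3$. For $\alpha=4$, take a subset not contained in a word of weight~$6$; it exists since $16\binom64<\binom{16}4$.
\end{proof}

\section{Proofs of the principal results}\label{S.proofs}

We start with the existence statements, for which $\kappa\le2$ in~\eqref{eq.h} suffices. Larger values of~$\kappa$ appear in the classification in \S\ref{proof.families}.

\subsection{Proof of Theorem~\ref{th.degrees}: sufficiency}\label{proof.sufficiency}
A sequence of length $k\le15$ satisfying \eqref{i.table}--\eqref{i.even} extends, by positive terms, to a sequence of length~$16$ satisfying the same conditions:
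\begin{itemize}
\item if $m=0$, append terms equal to~$2$, changing the last one to~$4$ if this is required by~\eqref{i.even};
\item if $m=k\ge13$, append terms equal to~$1$;
\item otherwise, $1\le m\le12$; let $m'\ge m$ be the least possible element of $\{4,6,8,10,12\}$ and append $m'-m$ terms equal to~$1$, followed by terms equal to~$2$.
\end{itemize}
In the last case, there is enough room: $m'-m\le1$ for $m\ge3$, whereas $m=2$ implies $k\le14$ and $m=1$ implies $k\le13$.

Thus, we assume that $k=16$. We can also extend the ground field. Indeed, a realization over an extension of~$\Bbbk$ spreads out over an integral $\Bbbk$-scheme of finite type, and its fiber over a general closed point is a realization over~$\Bbbk$.

Let $\Delta:=4n+\sum d_i^2$; note that $\Delta\equiv m\bmod4$. In each of the three cases below, we choose $\kappa$ and~$D$ so that $2\kappa^2D=\Delta$, take $X=\Km(A)$ with $A$ as in Lemma~\ref{lem.abelian}, and define $h$ by~\eqref{eq.h}. Then $h^2=2n$. We are free to choose the numbering of~$\Omega$, and we have to check that $h\in\NS(X)$ and that Lemma~\ref{lem.test} applies.

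\emph{The case $m\in\{4,6,8,10,12\}$}. Let $\kappa=1$ and $D=\frac12\Delta$. Then $D\equiv\frac12m\bmod2$ and, by Lemma~\ref{lem.NS}, the coset $\CU(\lambda)$ contains a word of weight~$m$. Number the curves so that this word is the set of those~$e_i$ for which $d_i$ is odd. Then $h\in\NS(X)$, and there is nothing else to check.

\emph{The case $m=16$}. By~\eqref{i.odd}, $\Delta$ is divisible by~$8$. Let $\kappa=2$ and $D=\frac18\Delta$. The word $(d_i\bmod2)$ is constant, so that $h\in\NS(X)$. If $j=1$, then each $c_i=\frac14(2b_i-d_i)$ is an odd multiple of~$\frac14$; hence, $\sum c_i^2\ge1$.

\emph{The case $m=0$}. Write $d_i=2\delta_i$. By~\eqref{i.even}, $\frac14\Delta=n+\sum\delta_i^2$ is even. Let $\kappa=2$ and $D=\frac18\Delta$; as above, $h\in\NS(X)$. By Lemma~\ref{lem.distance}, we can number the curves so that the word $(\delta_i\bmod2)$ is at a distance at least~$3$ from every word of $\CU(\lambda)$. If $j=1$, then $c_i=\frac12(b_i-\delta_i)$ and at least three of the integers $b_i-\delta_i$ are odd; hence, $\sum c_i^2\ge\frac34$.
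\qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Apply Theorem~\ref{th.degrees} to a constant sequence of length $k\le16$. Since $m=0$ or $m=k$, Table~\ref{tab.forbidden} imposes no restriction. If $d$ is odd, the only condition is that $n$ should be even whenever $k\ge13$. If $d$ is even, the only condition is that $n\equiv8d\bmod2$ whenever $k=16$.
\qed

\subsection{Proof of Theorem~\ref{th.families}}\label{proof.families}
Let $(X,\Omega)$ be a pair as in the statement, and let $h$ be the class of a hyperplane section. By~\cite{Nikulin}, we have $X=\Km(A)$ for an abelian surface~$A$, determined by the pair, so that $\Omega$ is the set described in \S\ref{s.NS}. The class $\tilde h:=h+\frac12d\sum e_i$ lies in $\NS(X)$, is orthogonal to~$\Omega$, and satisfies $\tilde h^2=\tilde h\cdot h=2n+8d^2$. By Lemma~\ref{lem.NS}, $\tilde h=st_\lambda$ for a unique integer $s>0$ and a primitive ample class~$\lambda$. Letting $\lambda^2=2D$, we have
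\begin{equation}\label{eq.hs}
h=st_\lambda-\tfrac12d\sum e_i,\qquad Ds^2=\tfrac12n+2d^2.
\end{equation}
By the same lemma, $t_\lambda$ is primitive in $\NS(X)$, hence in $H^2(X,\Z)$. Therefore, $s$ is a deformation invariant.

Conversely, fix $D$ and~$s$. The $(1,D)$-polarized abelian surfaces $(A,\lambda)$ have an irreducible moduli space of dimension~$3$, and the very ampleness of the class~\eqref{eq.hs} is a Zariski open condition. Thus, there is at most one family for each pair $(D,s)$, and it remains to decide when this open set is nonempty. Observe that, for a solution $x,y>0$ of
\begin{equation}\label{eq.Pell}
x^2-2Dy^2=1,
\end{equation}
one has $(Dsy)^2-(dx)^2=\frac12nDy^2-d^2$. Hence,
\begin{equation}\label{eq.equiv}
nDy^2\le2d^2\quad\text{if and only if}\quad Dsy\le dx.
\end{equation}
(The ampleness of~$h$ is a question about the Seshadri constant of~$\lambda$ at the sixteen half-periods. For the role of Pell equations in such questions, \emph{cf.} Tutaj-Gasi\'nska~\cite{Tutaj}. We argue directly.)

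For a class $r=\frac12jt_\lambda-\frac12\sum b_ie_i\in\NS(X)$, let
\[
\beta:=\sum b_i,\qquad V:=16\sum b_i^2-\beta^2=\sum_{i<i'}(b_i-b_{i'})^2.
\]
Then
\begin{equation}\label{eq.V}
r^2=Dj^2-\tfrac1{32}(\beta^2+V),\qquad r\cdot h=2Dsj-\tfrac12d\beta.
\end{equation}

\emph{The condition is necessary.} Let $x,y>0$ be a solution of~\eqref{eq.Pell}; note that $x$ is odd. We construct a class~$r$ with $r^2=-2$ and $j>0$. Adding the same integer to all~$b_i$ preserves both $V$ and the coset of $b\bmod2$; hence, it suffices to achieve the desired value of~$\beta$ modulo~$16$.

If $y$ is odd, then $D$ is even. Take $j=y$ and $\beta=4x$, starting from a word of weight $4$ or~$12$ in $\CU(\lambda)$; then $V=48$.

If $y$ is even, take $j=\frac12y$ and $\beta=2x$. Since $x^2=1+8Dj^2$, we have $\beta\equiv\pm6\bmod16$ if $Dj$ is odd and $\beta\equiv\pm2\bmod16$ otherwise. Start from the following vector~$b$:
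\begin{itemize}
\item a word of weight $6$ or~$10$ in $\CU(\lambda)$, if $Dj$ is odd;
\item $\pm(2,0,\ldots,0)$, if $j$ is even;
\item $\pm(1,1,1,-1,0,\ldots,0)$, supported on a plane of $\CU(\lambda)$, if $j$ is odd and $D$ is even.
\end{itemize}
In all three cases, $V=60$.

By Lemma~\ref{lem.NS} and~\eqref{eq.V}, we obtain a class $r\in\NS(X)$ such that $r^2=-2$ and $r\cdot h$ is a positive multiple of $Dsy-dx$. As $r\cdot t_\lambda>0$ and $t_\lambda$ is nef, $r$ is effective by the Riemann--Roch theorem. Hence, if the inequalities in~\eqref{eq.equiv} hold, $h$ is not ample for any $(A,\lambda)$.

\emph{The condition is sufficient.} Choose $A$ with $\NS(A)=\Z\lambda$ and use the notation of \S\ref{s.positivity}, with $\kappa=2s$. For any class~$r$, we have
\begin{equation}\label{eq.variance}
\sum c_i^2=\tfrac14\sum(b_i-ad)^2\ge\tfrac14\sum\bigl(b_i-\tfrac1{16}\beta\bigr)^2=\tfrac1{64}V.
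\end{equation}
The weight~$w$ of the word $b\bmod2$ belongs to $\{0,4,6,8,10,12,16\}$; in particular, $\beta$ is even. There are two possibilities.
\begin{itemize}
\item The vector~$b$ is constant. Then $j$ is even by Lemma~\ref{lem.NS}, and \eqref{eq.V} shows that both $r^2$ and $r\cdot h$ are divisible by~$4$.
\item The vector~$b$ is not constant. Then $V\ge48$. Indeed, if $0<w<16$, then $V\ge w(16-w)$; otherwise, at least $15$ of the differences $b_i-b_{i'}$ are nonzero and even.
\end{itemize}

Let $r\notin\Omega$ be an irreducible curve with $r\cdot h\le0$. By~\eqref{eq.identity}, we have $r^2=-2$ and $Q(r)\le1$. Hence, $b$ is not constant and, by~\eqref{eq.variance}, $48\le V<64$. Furthermore, \eqref{eq.V} gives us $\beta>0$ and
\[
\beta^2-32Dj^2=64-V.
\]
The square of an even integer is $0$, $4$, or~$16$ modulo~$32$; therefore, the right-hand side is $16$ or~$4$. Accordingly, $(x,y)=(\frac14\beta,j)$ or $(\frac12\beta,2j)$ is a positive solution of~\eqref{eq.Pell}, and $r\cdot h\le0$ reads $Dsy\le dx$. By~\eqref{eq.equiv}, this contradicts the assumption. Since also $h\cdot e_i=d>0$, we conclude that $h$ is ample.

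Let $r$ be an irreducible curve with $r^2=0$ and $r\cdot h\in\{1,2\}$. By~\eqref{eq.identity},
\[
\sum c_i^2\le2a-na^2\le\frac1n\le\frac12,
\]
so that $V\le32$. Then $b$ is constant and $r\cdot h$ is divisible by~$4$, which is a contradiction. Finally, if $h=2r$, then $b$ is constant and $r^2\ne2$. By Theorem~\ref{th.SD}, $h$ is very ample.
\qed

\begin{example}\label{ex.quartics}
For quartics, the factorizations in Theorem~\ref{th.families} are $2d^2+1=Ds^2$. For $d=1$, we get $D=3$, as in~\cite{BN}. For $d=2$, the pair $(D,s)=(9,1)$ gives us the quartics of~\cite{BB}, whereas $(1,3)$ is ruled out by the solution $(x,y)=(3,2)$, in agreement with~\cite{D:quartics}. For $d=3,4,5,6$, the number $2d^2+1$ is square free. For $d=7$, we have $99=11\cdot3^2$, and the least positive solution of $x^2-22y^2=1$ is $(197,42)$. Hence, smooth quartics with a marked set of sixteen skew rational curves of degree~$7$ form two families, arising from abelian surfaces of types $(1,99)$ and $(1,11)$.
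\end{example}

\subsection{Proof of Addendum~\ref{add.real}}\label{proof.real}
In \S\ref{proof.sufficiency}, take
\[
A=\C^2\big/\bigl(\operatorname{diag}(1,D)\Z^2+iY\Z^2\bigr),
\]
where $Y$ is a real positive definite symmetric matrix. The matrices~$iY$ form a maximal totally real submanifold of the Siegel half-space, and a proper analytic subset meets this submanifold in a set of measure zero. Hence, we can choose~$Y$ so that $\NS(A)$ is generated by the standard polarization of type $(1,D)$.

The complex conjugation of~$\C^2$ defines a real structure on~$A$ fixing each point of $A[2]$. Therefore, $X=\Km(A)$ and all curves~$e_i$ are real, and these curves have real points. Since the classes $t$ and~$e_i$ are Galois invariant, so is~$h$. As $X(\R)\ne\varnothing$, the class~$h$ is represented by a real line bundle, and the map $X\to\PP^{n+1}$ can be defined over~$\R$.
\qed

\end{document}
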